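\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Move}{\mathrm{Move}}

\title{Hierarchical tile systems assemble squares in subpolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $n\times n$ square is strictly self-assembled by a temperature-2 hierarchical tile system in expected time $2^{O(\sqrt{\log n})}=n^{o(1)}$, in the mass-action model of Chen and Doty. The fastest previous construction took time $O(n^{4/5}\log n)$ to build a thin rectangle of length $n$, and nothing sublinear was known for squares. We also give a system with a unique terminal assembly that builds the square in time $O(n^{6/7}\log^3 n)$, and we prove that every hierarchical system needs time at least $\frac12\ln n$.

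Adleman, Cheng, Goel, and Huang (\emph{STOC 2001}) asked whether hierarchical growth can beat the linear time bound for squares. It can, whether one demands a unique shape or a unique assembly, and for a unique shape the optimal exponent is zero.
\end{abstract}

\section{Introduction}

In the abstract Tile Assembly Model of Winfree~\cite{Winfree}, unit squares with glues on their sides stick together when their matching glues reach a threshold strength, the \emph{temperature}. In the \emph{seeded} model, one tile at a time joins an assembly grown from a seed. In the \emph{hierarchical}, or two-handed, model~\cite{Aggarwal,Cannon}, any two assemblies that have formed may join.

Adleman, Cheng, Goel, and Huang~\cite{ACGH} showed that the optimal time to build an $n\times n$ square in the seeded model is $\Theta(n)$, and asked whether joining large assemblies can do better. The obstacle is conservation of mass. A part of length $\ell$ has concentration at most $1/\ell$, so a given site waits time $\ell$ for it, which cancels the gain. Polylogarithmic times have been achieved in other models, whose monomers actively move one another~\cite{Woods}.

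Chen and Doty~\cite{CD} made the question precise using mass-action kinetics. They proved a lower bound linear in the diameter for \emph{partial order} systems, a class of systems with a unique terminal assembly. Their proof assumed that no producible assembly overlaps a translate of itself consistently. Chen, Doty, Ma\v{n}uch, Rafiey, and Stacho~\cite{CDMRS} removed this assumption by showing that such an overlap forces unbounded growth. In the other direction, for infinitely many $n$, Chen and Doty~\cite[Theorem 5.1]{CD} built an $n\times o(n)$ rectangle in time $O(n^{4/5}\log n)$. That system has many terminal assemblies, all of one shape. To our knowledge it has remained the only sublinear construction. It left open whether squares can be built in sublinear time, whether some polynomial lower bound holds for all systems, and whether a unique terminal assembly forces linear time.

Our main theorem, Theorem~\ref{thm:main}, settles the first two questions: \emph{every $n\times n$ square can be strictly self-assembled at temperature 2 in expected time $2^{O(\sqrt{\log n})}$}. There is no error probability. Every terminal assembly is exactly the filled square, and the time includes the manufacture of all parts from single tiles.

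Theorem~\ref{thm:directed} settles the third question. It gives a temperature-4 system whose unique terminal assembly is the square and whose time is $O(n^{6/7}\log^3 n)$. So although the overlap hypothesis of the linear lower bound is redundant by~\cite{CDMRS}, the partial order hypothesis cannot be weakened to uniqueness of the terminal assembly. Finally, Theorem~\ref{thm:lower} shows that every system needs time $\frac12\ln n$. This does not follow from counting stages of assembly, since a stage that can occur in many ways can be very fast.

We do not close the gap between $\log n$ and $2^{O(\sqrt{\log n})}$, and we do not optimize the number of tile types. Like the rectangle of~\cite{CD}, our upper bounds use the model's assumption that rate constants do not depend on size.

We start from the idea that Chen and Doty call \emph{binding parallelism}: a rare prefabricated part arrives quickly if it may bind at any of many sites. We apply it at about $\sqrt{\log n}$ scales, losing only a constant factor per scale. This leaves every long part with a random position and a random length, and we recover exact distances by the Chinese remainder theorem. To prevent unwanted nucleation, each part binds to two different earlier parts, a device related to the simulation of seeded growth in~\cite{Cannon}.

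\section{Informal definition of the hierarchical model and its assembly time}

Appendix~\ref{app} gives the formal definition of time.

A \emph{tile type} is a unit square with a glue on each side. Each glue has a nonnegative integer strength, and \emph{null} glues have strength $0$. Abutting equal glues bind with their strength. An \emph{assembly} is a finite connected placement of tiles on $\mathbb Z^2$, taken up to translation, and $|\alpha|$ is its number of tiles. A \emph{hierarchical system} consists of a finite set of tile types and a temperature $\tau$. Single tiles are \emph{producible}. Two producible assemblies \emph{attach} if they are placed without overlap and the bonds between them have total strength at least $\tau$; their union is then producible. A producible assembly to which nothing attaches is \emph{terminal}.

The system \emph{strictly self-assembles} a shape if every producible assembly can grow into a terminal one and every terminal assembly has that shape. It is \emph{directed} if it has only one terminal assembly.

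The tile types receive initial concentrations of sum at most $1$. Each way of attaching two assemblies is a reaction with rate constant $1$, and the concentrations $[\beta](t)$ evolve by mass action. We follow one copy of a chosen tile type, the \emph{timekeeper}. The assembly containing it acquires $\beta$ at rate $[\beta](t)$ at each position where $\beta$ can attach. The \emph{assembly time} is the expected time until this assembly is terminal.

\section{Main result}

Section~\ref{sec:rates} collects the kinetic estimates. Section~\ref{sec:beams} constructs long thin parts, called beams. Section~\ref{sec:moves} uses beams to travel exact distances. Section~\ref{sec:squares} builds the square, rules out unintended attachments, and bounds the time.

Here is the plan, starting from the end. If growth can quickly reach a prescribed distant point, then repeated bisection covers a thin strip quickly, and a stack of strips is a square. To reach such a point, we first jump most of the way along several parallel beams. The position of each beam is random, but is known modulo its own prime. Reading the beams one at a time removes the error one prime at a time. A jump is a staircase of ever longer beams, each offering many landing sites to the next. A beam is itself made in solution by a sequence of shorter jumps, and it is only a constant factor thicker than its parts. So beams stay thin, and their concentration can be nearly the reciprocal of their length.

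Throughout, $n$ is sufficiently large.

\subsection{Three lemmas about rates}\label{sec:rates}

A \emph{block} is a polyomino with a Hamiltonian path, made of tile types used nowhere else. Consecutive tiles of the path share a unique glue of strength $\tau$, and all other interior sides are null. A \emph{fragment} is a proper subpath. In particular, no fragment contains both ends of the path. We choose a \emph{root} tile in each block. The block has \emph{supply} $(c,\gamma)$ if each tile at distance $d$ from the root along the path has initial concentration $c+d\gamma$.

\begin{lemma}\label{lem:block}
Suppose a block $Z$ has supply $(c,\gamma)$ and its fragments attach only to one another, along the path. Then each open end of a fragment containing the root is extended at rate at least $\gamma$. The total concentration of these fragments at time $t$ is at most $|Z|e^{-\gamma t}$.
\end{lemma}

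\begin{proof}
Let $uv$ be an edge of the path, with $u$ nearer the root. Let $y_u$ and $y_v$ be the concentrations of copies of $u$ and of $v$ not yet bound across this edge. Any two such copies can bind. Hence $y_v-y_u=\gamma$ at all times, and $dy_u/dt=-y_uy_v\le-\gamma y_u$. Every fragment containing the root contains such a copy of $u$ for some edge.
\end{proof}

\begin{lemma}\label{lem:job}
Let $\rho$ map a set $\mathcal U$ of assemblies to $\{1,\dots,N\}$, and all other assemblies to $0$. Suppose that no reaction consumes two members of $\mathcal U$ or increases the total of $\rho$. Suppose that after time $t_0$ each member undergoes reactions decreasing $\rho$ at total rate at least $\gamma$. Then after time $t_0+(N/\gamma)\ln(4N)$, the total concentration of $\mathcal U$ is at most a quarter of its initial value.
\end{lemma}

\begin{proof}
The sum $\Phi=\sum_\alpha\rho(\alpha)[\alpha]$ never increases, and $d\Phi/dt\le-\gamma\Phi/N$ after time $t_0$.
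\end{proof}

\begin{lemma}\label{lem:tasks}
Suppose that every run of the timekeeper consists of at most $n^2$ tasks, each with a set of prerequisite tasks. Suppose that after time $t_0$, a pending task $x$ whose prerequisites are done is completed at rate at least $1/d_x$. If $\sum d_x\le\Delta$ along every chain of prerequisites, then the assembly time is at most $t_0+6\Delta\ln n$.
\end{lemma}

\begin{proof}
Start from any state at any time after $t_0$. Once a task $x$ is ready, it waits a further $3d_x\ln n$ with probability at most $n^{-3}$. With probability at least $\frac12$ no task waits that long, and the run ends within $3\Delta\ln n$. The expected number of such periods is at most $2$.
\end{proof}

\subsection{A theorem about beams}\label{sec:beams}

For the rest of Section 3 the temperature is $2$. Put
\[
L=\bigl\lceil\sqrt{\log_2 n}\,\bigr\rceil,\qquad K=2^{4L},\qquad D_m=K^{m+5},\qquad \eps_m=2^mD_{m-3}.
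\]
A quantity is \emph{small} if it is at most $K^{O(1)}=2^{O(\sqrt{\log n})}$. We always have $m\le L$, so $\eps_m=o(D_{m-2})$. Fix distinct primes $p_0,\dots,p_L$ between $2^L$ and $2^{L+1}$. We describe objects that face right. Those facing left are mirror images with their own glues.

\paragraph{Feet and bars.}
Every block meets each column in an interval. Unless stated otherwise, its outer glues are as follows. Its east and west sides are null. The top of each column carries a strength-1 \emph{top glue}; the ones we leave unspecified are called \emph{inert}. The bottom of each column carries either a strength-1 glue $\bot$, which is not a top glue, or else a top glue. In the second case that side is a \emph{foot}.

A \emph{gap} is a maximal vertical run of empty positions between two tiles. A \emph{bar} is a block forming a vertical segment, with a top glue on its south end and $\bot$ on its north end. We provide bars to fill all gaps. They never change the top or bottom of a column, so we can ignore them until Section~\ref{sec:squares}.

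All other growth is organized in \emph{jobs}. A job begins with a \emph{starter} block. \emph{Pieces} then land on two feet, each above everything already present in its columns. A \emph{state} of the job consists of the starter, some pieces that have landed as intended, and any bars. It is \emph{finished} when all its pieces have landed. Lemma~\ref{lem:safe} will show that nothing unintended happens.

\paragraph{Clips and stations.}
A \emph{clip} is a block whose path starts at a foot in a column $u$, climbs to a row $y+1$, runs right to a column $w$, returns along row $y$ to a column $v\in(u,w]$, and descends to a second foot. Rows $y$ and $y+1$ form its \emph{span}. A clip may also have a \emph{head} at the right end of its span, which is a connected union of aligned $2\times2$ squares. The standard walk around a spanning tree of these squares is a Hamiltonian cycle that follows every boundary side of a square, so it can be spliced into the path. In this subsection we choose all heights of spans and feet even, so that heads can reach them.

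A \emph{cursor} at $x$ consists of glues $g_1,g_2,g_3$ on top of columns $x,x+1,x+2$. A \emph{station} on this cursor is a pair of clips. The \emph{lower} clip stands on $g_2$ and $g_3$, and its type is determined by these glues and their relative height. The \emph{upper} clip stands on $g_1$ and on a private glue on top of the lower clip in column $x+1$. Cursor glues can thus carry a \emph{name} that tells the station what to do. A station can do any of the following.
\begin{itemize}
\item \emph{Advance} by any small distance of at least $20$. The new $g_1,g_2$ lie on the last two columns of the upper clip. The lower clip reaches one column further and carries the new $g_3$.
\item \emph{Descend}. This is an advance in which both heads go down through previously empty columns, so that the new cursor is lower.
\item \emph{Make a foot}. This is an advance in which the head of the lower clip is a leg, two columns wide, hanging in previously empty columns. One of its bottom sides is a \emph{spare foot}, for use after the job is finished.
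\end{itemize}

\begin{definition}
A \emph{design} of \emph{level} $m\ge1$ and \emph{period} $p\in\{p_0,\dots,p_L\}$ prescribes nominal columns for the following \emph{landmarks}:
\begin{itemize}
\item a back end and a front end, at a distance $\lambda\in[D_m/2,4D_m]$;
\item a foot at the back end, and a second foot that is either at the front end or at least $D_{m-2}/2$ from both ends;
\item optionally, the two ends of an interval called the \emph{zone}.
\end{itemize}
It also prescribes the glue and the small depth of each foot, and two \emph{words} of $p$ top glues, the zone word and the default word. If there is a foot at the front end, it may prescribe cursor glues $g_1,g_2$.

A \emph{beam} of this design is an assembly with exactly these two exposed feet such that:
\begin{enumerate}
\item[(B1)] Apart from a leg of width at most $2$ leading down to each foot, it lies in a horizontal \emph{band} of height $h_m=100\cdot2^m$. The top of every column is in the band.
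\item[(B2)] Measured from the front end, every landmark is within $\eps_m$ of its nominal column.
\item[(B3)] Each tile type outside the bars has a fixed \emph{residue} modulo $p$. Residues increase by one from each column to the next, and both feet have residue $0$.
\item[(B4)] A \emph{cell} is a run of $p$ columns centered at residue $0$. It is \emph{painted} if its columns all end at a fixed height in the band, the \emph{deck}, and show the zone word inside the zone or the default word outside it. In any interval of at least $D_{m-3}/2$ columns of the beam, at most a fraction $m/K$ lie outside painted cells. The non-inert glues of the words occur only in painted cells.
\item[(B5)] If cursor glues are prescribed, they lie on top of the two front columns. These columns are unpainted, and the front foot is within three columns of the front end.
\end{enumerate}
The heights of the deck and of the cursor glues in the band depend only on $m$.
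\end{definition}

\paragraph{Bundles.}
A \emph{bundle} has a \emph{scale} $a\ge1$, \emph{lanes} $0,\dots,k$ with $1\le k\le L$, and a \emph{length} $\ell\in[\frac23D_a,3D_a]$. It grows from a cursor, which we put at column $0$. Each lane has a period and a phase. Either all lanes have the same period and phase, or their periods are distinct.

The bundle consists of pieces $Y_{m,i}$ for $0\le m\le a$ and $0\le i\le k$; see Figure~\ref{fig:bundle}. Put $\ell_m=D_m$ for $m<a$, and $\ell_a=\ell$. The nominal front end of $Y_{m,i}$ is
\[
f_{m,k}=\ell_m,\qquad f_{m,i}=\ell_m+\bigl(2(k-i)-1\bigr)D_{m-1}\quad(i<k).
\]
For $m<a$ it has a zone of nominal length $D_{m-2}$ centered at $z_{m,i}=f_{m,i}-D_{m-1}/2$. The middle letter of its zone word is its \emph{anchor glue}. The middle letter of its default word is its \emph{support glue}. The last piece $Y_{a,k}$ is an exception: its word is arbitrary, and it carries cursor glues.

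Level $0$ is a station, the \emph{launcher}. Its lower clip is $Y_{0,0}$. Its upper clip ends at $f_{0,1}$ and serves as all of $Y_{0,1},\dots,Y_{0,k}$. We paint the zone of each lane with that lane's period and phase. We paint the default word of lane $1$ from its zone to $f_{0,1}$.

For $m\ge1$, $Y_{m,i}$ is a beam of level $m$ with the period of lane $i$. The bands are stacked above the launcher, two rows apart, in lexicographic order of $(m,i)$. Each beam stands on the decks of two \emph{predecessors}:
\begin{itemize}
\item Its \emph{anchor foot}, nominally at $z_{m-1,i}$, matches the anchor glue of $Y_{m-1,i}$.
\item For $i\ge1$, its \emph{support foot}, nominally at $f_{m,i}$, matches the support glue of $Y_{m,i-1}$. For $i=0$, its support foot is nominally at $f_{m-1,1}-D_{m-2}/4$ and matches the support glue of $Y_{m-1,1}$.
\end{itemize}
In the order generated by the predecessor relation, $Y_{a,k}$ comes after every other piece.

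\begin{figure}[ht]
\begin{verbatim}
                 ============================          Y(m,1)
                 |                          |
                 |   ================================  Y(m,0)
                 |   |     |
   =============zzz=====   |                           Y(m-1,1)
                       |   |
   =======================zzz====                      Y(m-1,0)
\end{verbatim}
\caption{Two levels of a bundle with two lanes, not to scale. Zones are marked \texttt{z}. Each beam stands on two different pieces, and its anchor foot may land anywhere in a zone.}
\label{fig:bundle}
\end{figure}

\begin{lemma}\label{lem:bundle}
Suppose the launcher is higher than all earlier growth in the columns of the bundle. Suppose some pieces have landed, each on its two predecessors. Let $m\ge1$.
\begin{enumerate}
\item[(a)] Every landmark of a level-$m$ beam anchored in its zone is within $3\eps_m$ of its nominal column.
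\item[(b)] If $Y_{m,i}$ is absent and its predecessors are present, then every beam of its design can land anchored in that zone in at least $D_{m-4}$ ways. In every such landing it stands on painted cells of its predecessors and lies above everything in its columns.
\item[(c)] Otherwise no beam of that design can land anchored in that zone.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The launcher has only rounding errors, which are less than $\eps_0$. By induction the anchor foot has error at most $3\eps_{m-1}+D_{m-3}/2\le\eps_m$. By (B2), any other landmark has a further error of at most $2\eps_m$.

These errors are $o(D_{m-2})$, so the nominal positions decide which pieces share columns. Suppose $Y_{m,i}$ and $Y_{m',i'}$ are incomparable, with $m<m'$. Then $i'<i$, and the nominal back end of $Y_{m',i'}$ is at least $f_{m,i}+D_{m-1}/2$. Hence pieces that share a column are comparable, and the later one has the higher band.

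Now suppose that $Y_{m,i}$ is absent, so all later pieces are absent too. The columns available to its anchor foot meet only pieces $Y_{m-1,j}$ with $j\le i$. Those available to its support foot meet only pieces $Y_{m,j}$ with $j<i$, or only $Y_{m-1,0}$ and $Y_{m-1,1}$ if $i=0$. In each case the intended predecessor is the highest of these. If it is absent, nothing reaches the height of the foot. If both predecessors are present, a matching foot stands at the center of a painted cell, and the legs and band are unobstructed.

(b) It remains to count positions. The zone has some length $w\ge D_{m-3}/2$. At least $w/4^{L+1}-1$ of the $w$ positions put both feet on residue $0$. For distinct periods this is the Chinese remainder theorem, and for equal periods it follows from (B3) and the common phase. By (B4), each foot misses the painted cells in at most $wL/K$ positions. At least $2w/K\ge D_{m-4}$ positions remain.

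(c) We have dealt with a missing predecessor. If $Y_{m,i}$ is present, a second copy would have its deck at the same height, and its ends within $6\eps_m$ of those of the first. Both copies are painted in more than $99\%$ of their columns, so they would overlap.
\end{proof}

\begin{theorem}\label{thm:beams}
Every design $Y$ of level $m\le L$ has a \emph{family} consisting of a small number of small blocks, as follows. If $m\le5$, one clip is a beam of design $Y$. If $m\ge6$, there is a job whose finished states are all beams of design $Y$. This job has a fixed small list of pieces. They are clips, and beams of levels at most $m-5$ that are made in the same way within the family. The nominal lengths of these beams sum to at most $3\lambda(Y)$.
\end{theorem}

\begin{proof}
For $m\le5$ the length is small. Use one clip, and paint all its cells except two at each end.

Let $m\ge6$ and $b=m-5$. The job grows from the front end to the back end, so its pieces face opposite to $Y$. The starter is a rectangle of width $8$ and height $2$ at the bottom of the band. It carries the cursor glues of $Y$ and a leg with the front foot, if these are prescribed. Its three back columns carry the first cursor of the job. We cut its Hamiltonian cycle so that the ends of its path carry $g_2$ and $g_3$ of that cursor.

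\emph{Strokes.} A \emph{stroke} consists of $b$ bundles in succession, of scales $a=b,b-1,\dots,1$ and lengths $2D_a$. Each has two lanes, with the period of $Y$ and cells centered at residue $0$. The first launcher is $20$ rows above the bottom of the band. Each later launcher is just above the preceding bundle. It stands on the cursor glues of that bundle's last beam $Y_{a,1}$ and on the next column. By (B5), that column belongs to a painted cell of $Y_{a,0}$.

Lane $0$ of a bundle extends about $D_{a-1}$ beyond lane $1$, so the next bundle passes its end. After the bundle of scale $1$, a station advances by $2D_0$, which takes it past all earlier pieces. Another station descends to the bottom of the band. This ends the stroke. Its nominal length is $\sigma=2(D_b+\dots+D_0)+O(1)$, and by Lemma~\ref{lem:bundle} its error is at most $4\eps_b$. Its height is less than $32h_b=h_m$, since its bands have total height at most $8h_b$. The last beam of its first bundle is its \emph{brush}. The brush spans all but a fraction $3/K$ of the stroke, and no later piece covers a painted cell of the brush.

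The job performs $\lfloor\lambda/\sigma\rfloor\le2K^5$ strokes. A brush is painted with the zone word of $Y$ if its stroke nominally lies in the zone, and with the default word otherwise. The last beams of the other bundles have inert words. An interior foot is made by a station between the two nearest strokes. The back foot is made by the very last piece, a lower clip with no upper clip. Both feet are placed at residue $0$.

\emph{The beam conditions.} Conditions (B1), (B3) and (B5) hold by construction. All brushes have their decks at one height, which is the deck of $Y$. A landmark has error at most $2K^5\cdot4\eps_b+2\sigma=\eps_m/4+2\sigma\le\eps_m$, which gives (B2). An interval of at least $D_{m-3}/2$ columns consists of whole strokes and at most $7D_b$ other columns. Its unpainted fraction is therefore at most $b/K+3/K+14/K^2\le m/K$, which gives (B4). The beams in a stroke have total nominal length $(2+o(1))\sigma$.

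\emph{Types.} A station needs to know $Y$ and the number $j$ of the current stroke. We send these along different lanes. In a bundle of scale $a$, the design and the anchor glue at level $m'$ are indexed by
\[
(\text{facing},j,a,m')\ \text{ in lane }0,\qquad (Y,\text{word of the stroke},a,m')\ \text{ in lane }1.
\]
Support glues are indexed only by facing, level and lane. The noncentral letters of the word of $Y_{a,0}$ are \emph{label glues} of level $a$, which record the facing and $(j,a)$. The station after a bundle reads $Y$ from $g_2$ and $j$ from $g_3$. The cursors between consecutive stations have private glues.

The lane-0 designs are shared by the whole family, and there are at most $4K^5L^2$ of them. A design of level $m$ uses at most $2d$ lane-1 designs of level $m-d$ for each $d\ge5$. Let $\nu_m$ bound the number of designs reached from one design of level $m$ through lane $1$ alone. We may take $\nu_m=2^m$, because for $m\ge6$
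\[
1+\sum_{d\ge5}2d\cdot2^{m-d}=1+\tfrac34\cdot2^m\le2^m .
\]
So the family has at most $(1+4K^5L^2)2^L$ designs, each with a small number of small blocks.
\end{proof}

Different families use different tile types. We let every top glue on a north side record its family and the residue of its tile. The only exceptions are the cursor glues prescribed by the family's original design. We will also need the following consequence of the construction, which holds because a brush takes its word from a design at least five levels above it.
\begin{quote}
$(*)$ Let $Y$ be the design of $Y_{m,i}$. No tile used in making $Y$ has on its north side an anchor, support or label glue of a level between $m-4$ and $m+4$, except for the glues of $Y_{m,i}$ itself.
\end{quote}

\subsection{A theorem about distances}\label{sec:moves}

Put $P_j=p_1\cdots p_j$ and $P_0=1$. We reserve one cursor name, \emph{probe}. A probe cursor has only its own $g_1$ and $g_2$; its $g_3$ is whatever glue is on top of the next column. To create one, an advancing station ends both its clips in the same column.

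\begin{theorem}\label{thm:move}
Let $0\le a\le L$, $1\le k\le L$ and $A\in[D_a,3D_a]$ be integers, and let $\kappa$ be a name. There is a procedure $\Move(a,k,A,\kappa)$ that leads from a cursor at $x$ to a cursor named $\kappa$ at $x+A-\delta$, where
\[
0\le\delta\le9\eps_a\qquad\text{and}\qquad P_k\mid\delta .
\]
It uses $O(2^{a+k})$ bundles and stations, each above the preceding ones, and it stays in the columns from the first cursor to the last. Its gain in height depends only on $a$ and $k$. In particular, if $k=L$ and $D_a\le n$, then $\delta=0$.
\end{theorem}

\begin{proof}
For $a=0$, one station advances by $A$. For $a\ge1$, launch a bundle of scale $a$ with lanes $0,\dots,k$ and length $A-2kD_{a-1}-4\eps_a$. Give each of its designs a new family. Its last beam $Y_{a,k}$ carries a probe cursor. Put
\[
N_j=x+A-2(k-j+1)D_{a-1}\qquad(1\le j\le k+1).
\]
Lane $k$ has period $p_0$. For $1\le j\le k$, lane $k-j$ has period $p_j$ and phase $N_j$, and we call $Y_{a,k-j}$ the $j$th \emph{rail}. By (B3), applied along the lane, a tile of this rail in column $y$ has residue $y-N_j$ modulo $p_j$. The rail ends at $N_j+(1+o(1))D_{a-1}$.

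We maintain the following invariant for $j=1,\dots,k+1$. The current cursor is at $N_j-\delta_j$, where
\[
0\le\delta_j\le8\eps_a+9(j-1)\eps_{a-1}\le9\eps_a\qquad\text{and}\qquad P_{j-1}\mid\delta_j .
\]
For $j=1$ this follows from Lemma~\ref{lem:bundle}(a).

Let $j\le k$. The higher lanes and the earlier recursive calls all end before the third column of the probe cursor. So the top tile of that column belongs to the $j$th rail. Whether or not it is painted, its glue reveals its family, hence $(a,k,A,\kappa)$ and $j$. It also reveals its residue, hence $\delta_j\bmod p_j$. This determines
\[
d=(\delta_j/P_{j-1})\bmod p_j .
\]
For each glue and height that can occur here, we provide a station that advances by $20$ and calls
\[
\Move\bigl(a-1,\ j,\ 2D_{a-1}-20+dP_{j-1},\ \kappa'\bigr),
\]
where $\kappa'$ is \emph{probe} if $j<k$, and $\kappa'=\kappa$ if $j=k$. The distance is admissible because $dP_{j-1}\le\delta_j=o(D_{a-1})$. If the call falls short by $\delta'$, then
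\[
\delta_{j+1}=(\delta_j-dP_{j-1})+\delta' .
\]
Both terms are nonnegative multiples of $P_j$, and $\delta'\le9\eps_{a-1}$. This proves the invariant. Since $N_{k+1}=x+A$, the final cursor is where we claimed, and it is beyond the ends of all the rails.

The total number of calls satisfies $J(a,k)=1+\sum_{j=1}^kJ(a-1,j)$ and $J(0,k)=1$, so $J(a,k)\le2^{a+k}$. The heights of bands and spans do not depend on $A$, $d$ or $\kappa$. Finally, if $D_a\le n$ then $P_L>2^{L^2}\ge n>9\eps_a$.
\end{proof}

No call stack is stored in the tile types, because the rails hold the pending work. The distance in a recursive call is determined by $(a,j,d)$. Hence a small set of initial calls leads to only a small set of tuples $(a,k,A,\kappa)$, and to a small number of blocks.

\subsection{Implication for squares}\label{sec:squares}

Put $H=K^2$. We now describe the \emph{main job}.

\paragraph{Half-strips.}
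Suppose a cursor occupies the first three columns of an interval of at most $n$ columns. We can split the interval between columns $y$ and $y+1$, provided both parts have at least $100$ columns. First use the exact moves $\Move(a,L,D_a,\cdot)$ with $a\ge1$, fewer than $K$ for each $a$, until the distance to $y$ lies in $[50,D_1+50)$. Then place a \emph{fork}. This is a station whose lower clip ends at $y+3$ and whose upper clip ends at $y-1$, followed by a third clip. The third clip stands on private glues in columns $y-1$ and $y$, and it ends at $y+2$. The fork shows a right-facing cursor on columns $y+1,y+2,y+3$ and a left-facing cursor on columns $y,y-1,y-2$. The two parts then proceed independently, above all earlier growth.

We split recursively, to depth at most $2\log_2n$, until the intervals have small length. Along any branch the gain in height is
\[
O(\log n\cdot KL\cdot4^L\cdot L2^L)=o(H).
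\]
Each final interval receives a station whose upper clip, the \emph{roof}, covers the whole interval and reaches exactly to a prescribed top row, at height at least $H$. The top of a roof is null. The name of a cursor records its height, its facing, the number of moves made since the last fork, and the kind of interval it must split. There will be $O(\log n)$ kinds, so the number of names is small.

\paragraph{Strips.}
A \emph{strip} consists of an upper half-strip and a lower one. The lower one is upside down and has its own tiles and glues, including its own version $\bot'$ of $\bot$. Besides the bars of the two halves, we provide bars with $\bot'$ on the south end and $\bot$ on the north end. We provide all lengths less than the thickness of the strip.

A strip starts from four consecutive east-facing \emph{wall glues} of strength $1$. A block of width $3$ and height $2$ binds the middle two, with the two ends of its path. Three single tiles then attach along its top, each by its west and south sides. Their north sides form the cursor of the upper half. Three more tiles do the same along its bottom. These seven \emph{turn blocks} use private strength-1 glues.

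\paragraph{The square.}
The starter of the main job, the \emph{seed}, fills the bottom two rows of the leftmost $2H$ columns. Its root is the timekeeper. It has four wall glues in the middle of its top side, and the middle two are on the ends of its path. From it grows the \emph{spine}, a strip turned to run north, which fills the rest of these columns.

Divide the $n$ rows into $2\lfloor n/2H\rfloor$ groups. Each has $H$ rows, except that the top group has between $H$ and $3H$. Consecutive pairs of groups form horizontal strips of length $n-2H$ to the east of the spine. The final intervals of the spine are these groups, less the two rows of the seed, and the spine splits its list of groups into halves. Its eastern roofs carry the wall glues of the horizontal strips. Thus the middle two wall glues of a strip lie on different roofs. A horizontal strip halves its intervals until they have length at most $H$.

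Repeated halving gives at most two sizes at each depth. An interval of the spine must also know the index modulo $4$ of its first group, and whether it contains the bottom or the top group. So there are $O(\log n)$ kinds of interval.

We use four disjoint sets of tiles and glues: one for the spine, one for the top strip, and one each for the remaining even and odd strips. Finally, we discard every block that occurs in no state of the main job. The number of tile types is small.

\begin{lemma}\label{lem:safe}
Every producible assembly is a fragment, a block, or a state of a job. Every attachment joins two fragments along their path, fills a gap inside one strip or one state of a beam's job with a bar, or is an intended landing.
\end{lemma}

\begin{proof}
We use induction. Let assemblies $U$ and $V$ of the listed kinds attach. Only fragments expose strength-2 glues, and such a bond joins them along their path. Otherwise there are at least two bonds of strength $1$. Call feet, ends of bars, and the attaching sides of turn blocks \emph{inputs}. Each bond joins an input to a side that is not an input. We say that the owner of the latter side \emph{shows} its glue.

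\emph{Step 1: all the bound inputs belong to one assembly.} Suppose that $U$ and $V$ each supply one. Neither is a main state, which exposes no input, or part of a bar, which shows nothing. Suppose one of them is all or part of a turn block or descending clip $E$. The inputs of $E$ are shown only by parts of the blocks on which $E$ should land, and by unfinished states of its job. None of these has an exposed input that $E$ shows. In every remaining assembly, each exposed foot is strictly lower than each top glue shown. So $U$ and $V$ cannot each stand on the other.

\emph{Step 2: the assembly $U$ supplying the inputs is a whole block or a finished beam, and it uses its two intended inputs.} A starter or an unfinished state has at most one exposed foot. Consider a clip that carries a spare foot of a design $Y$. Its own feet match only parts of the preceding station and unfinished states of the job for $Y$. By $(*)$, these do not show the glue of the spare foot. So the spare foot cannot bind together with another foot of that clip. All other inputs of blocks lie at the ends of their paths.

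\emph{Step 3: bars.} A gap in a fragment is bounded by interior sides of its block, and these match no bar. Strips with the same tile set are at least $2H$ apart, which is more than their bars can span. So bars fill only the gaps stated.

\emph{Step 4: pieces.} Single out one input of $U$ as its \emph{key}. This is the anchor foot of a beam, $g_2$ for a lower clip, the private glue on the preceding clip for any other clip, and either input for a turn block. Call a piece or starter that is meant to show the key a \emph{provider}.

A starter shows both inputs of its successor only when it is whole, and then it is a state. Next suppose that $V$ is all or part of a provider that has not landed. This includes the brushes, at any depth, that carry its paint. Then $V$ does not show the other input of $U$:
\begin{itemize}
\item For beams of level at least $2$, and for clips that read a label, this is $(*)$.
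\item For beams of level $1$, the lower clip of the launcher does not show the support glue of lane $1$, and neither clip shows a support glue of level $1$.
\item The provider of a probe cursor shows no glue of a rail's family.
\item In every other case the two glues were placed on different blocks.
\end{itemize}
So the key lies on a provider that has landed, either in the state $V$ itself or in a finished beam inside $V$. If $U$ is a beam, the anchor glue determines its design, and Lemma~\ref{lem:bundle}(b,c) shows that the landing is intended. In particular it is not inside a finished beam. For any other piece, the key is covered once it has been used. An exposed key is therefore still waiting for its piece, and the two inputs determine that piece and its position.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n$, there is a hierarchical system at temperature $2$, with $2^{O(\sqrt{\log n})}$ tile types, that strictly self-assembles the $n\times n$ square. For suitable concentrations and timekeeper, its assembly time is $2^{O(\sqrt{\log n})}$.
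\end{theorem}

\begin{proof}
\emph{The shape.} Every fragment extends to a block. Every unfinished state accepts a further piece. Every retained block is a starter or attaches to some state. By Lemma~\ref{lem:bundle}(b), every finished beam can land wherever its design is wanted. So by Lemma~\ref{lem:safe}, every producible assembly can grow into a main state. Main states lie inside the square, since the moves are exact. In a terminal main state all roofs are present and no strip has a gap, so the square is full.

\emph{Concentrations.} Let $\eta>0$ be chosen below. Let $\mathcal B$ be the small set of designs of level at least $6$. Let $u(X,Y)$ be the number of pieces of design $Y$ in the job for $X$. Working from the highest level down, define
\[
c_Y=\frac{4\eta}{\lambda(Y)}+2\sum_{X\in\mathcal B}c_X\,u(X,Y)\qquad(Y\in\mathcal B).
\]
Give the starter of $Y$ supply $(c_Y,\eta)$, and give the seed supply $(\eta/n^2,\eta)$. Let $\Lambda_m$ be the sum of $c_Y\lambda(Y)$ over the designs in $\mathcal B$ of level at least $m$. Theorem~\ref{thm:beams} gives
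\[
\Lambda_m\le4\eta|\mathcal B|+6\Lambda_{m+1}.
\]
Since $6^L$ is small, so is $\Lambda_6/\eta$. A state of the job for $Y$ has width at most $2\lambda(Y)$ and small height. Hence the total concentration of tiles lying in states never exceeds some $\mu\ge\eta$ with $\mu/\eta$ small. Give every other block supply $(4\mu,\eta)$. The sum of all the concentrations is $\eta$ times a small number. We can therefore make it at most $1$ with $1/\eta$ small.

\emph{Availability of parts.} By Lemma~\ref{lem:block}, after a small time every block other than a starter has concentration at least $\eta$, and it keeps that concentration forever. We claim that after a small time the free finished beams of each design $Y\in\mathcal B$ likewise have total concentration at least $\eta/\lambda(Y)$. By Lemma~\ref{lem:bundle}(b), the claim for a design of level $m$ implies that its beams land wherever they are wanted at rate at least
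\[
D_{m-4}\cdot\frac{\eta}{4D_m}=\frac{\eta}{4K^4}=:\gamma .
\]

Suppose the claim holds from time $t_0$ for all levels below that of $Y$. Apply Lemma~\ref{lem:job} to the fragments containing the root of $Y$'s starter together with the unfinished states of its job. Let $\rho$ count the missing starter tiles and the missing pieces. After a further small time, at least $\frac34c_Y$ of these roots lie in finished beams. Jobs for other beams use at most $\sum_Xc_Xu(X,Y)$ of them. A main state holds at most $2n^2/\lambda(Y)$ such beams, so main states use at most $2\eta/\lambda(Y)$. By the definition of $c_Y$, at least $\eta/\lambda(Y)$ remain free. The delays of the at most $L$ levels add up, which proves the claim.

\emph{The timekeeper.} Apply Lemma~\ref{lem:tasks} with one task for each tile of the seed, each piece of the main job, and each gap to be filled. After a small time, every task that is ready has rate at least $\gamma$. A chain of prerequisites contains $O(H)$ seed tiles, one branch of the spine, one branch of a horizontal strip, and at most one bar. A branch has $O(\log n\cdot KL\cdot4^L\cdot L^2)$ pieces. So $\Delta$ is small, and so is the assembly time.
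\end{proof}

\section{Directed systems}

In the system above, a beam may end up in many positions. In a directed system, all the sites offered to a part must eventually be filled, and whichever copies arrive first must lead to the same continuation. We arrange this by spacing the sites so that the distance between two of them identifies both.

\begin{theorem}\label{thm:directed}
For every $n$, there is a directed hierarchical system at temperature $4$ that strictly self-assembles the $n\times n$ square. For suitable concentrations and timekeeper, its assembly time is $O(n^{6/7}\log^3n)$.
\end{theorem}

\begin{proof}
Take a prime $r\in[n^{1/7},2n^{1/7}]$, and put $M=r^3$, $W=4r^2$ and $b=\lceil\log_2n\rceil$. Erd\H{o}s and Tur\'an~\cite{ET} showed that each nonzero integer occurs at most once as a difference of two elements of
\[
G=\{2ri+(i^2\bmod r):0\le i<r\}\subseteq[0,2r^2-r).
\]
The glue conventions of Section~\ref{sec:beams} no longer apply. An \emph{input} is now a glue of strength $2$. A block with inputs has two, one at each end of its path. Unspecified glues are null.

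\emph{Tracks.} A \emph{track} consists of \emph{channels} $0,\dots,b$, stacked upward. Each channel has $W$ rows, grouped into two-row \emph{slots}. The slots with numbers in $G$ are \emph{marked}. Channels $1,\dots,b$ hold the bits of a zig-zag counter as in~\cite{RW}, and channel $0$ holds the bit $0$. From west to east the track is divided into \emph{stages}, each with the following parts.
\begin{enumerate}
\item Each channel has a \emph{backbone}, a block of height $W$ and width $2$, or width $3$ in channel $0$. In each row its east glue gives a \emph{record}. This consists of the channel, the bit, the parity of the row, whether the slot is marked, and the row's index if it is among the first or last four of the channel.
\item A column of single tiles, with west and south inputs, grows upward from the third column of backbone $0$. It increments the counter and passes the updated records east, along with the final carry in the top row.
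\item A column grows downward through all the channels. It begins with a vertical domino whose inputs both face west, and it continues with single tiles having west and north inputs. It appends the final carry to each record and passes the record east. The two columns use different sets of glues.
\item Each slot has a \emph{rod}, a block of width $M$ and height $2$ with both inputs on the downward column. The top rod is an exception: it has one input on the domino and one on the rod below. In a marked slot, the lower row of the rod ends in a strength-1 \emph{tip glue} naming the channel and its new bit.
\item Each channel has a column of \emph{sockets}, which attach to the backbone of the \emph{next} stage. The first is a vertical domino. It binds the two ends of that backbone's path, which are its two lowest western tiles. The others are single tiles with east and south inputs. All these inputs are specific to the channel, bit and row. The lower socket of each marked slot has the corresponding tip glue on its west side.
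\end{enumerate}
A backbone with some of its sockets is a \emph{comb}. When the final carry is $1$ the stage is the last. It has no sockets or tips, and its rods have a prescribed length in $[M,2M+5)$. By choosing this length and the initial count, we obtain a track of any required length.

\emph{The square.} The \emph{spine} is a track of length $n$, reflected in the diagonal so that it runs north along the west side of the square. Its first backbone $0$ is the seed, whose root is the timekeeper. Its other first backbones are merged into one block, whose inputs bind the two ends of the seed's path.

At the bottom of each stage of the spine, a horizontal track of length $n-(b+1)W$ begins. Its first backbone $0$ has its inputs on that stage's domino and top rod. Its other first backbones are merged into one block, which is extended to the top of the spine's stage and has inputs on that rod and on backbone $0$. The track fits because $(b+1)W<M$.

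In each stage of a horizontal track, a \emph{wall} of width $2$ has its inputs on top of the two counter columns. It rises to the top of the spine's stage. The east sides of the walls and the remaining exposed north sides of the track carry a strength-2 glue $f$, except on the extended first block. A \emph{filler} tile, with $f$ on all sides, fills each remaining rectangle from its southwest corner. The spine, the top track and the other tracks use three separate sets of blocks. This defines an $n\times n$ assembly $\omega$. Discard the blocks that do not occur in it.

\emph{Directedness.} A \emph{state} is a subassembly of $\omega$ obtained from the seed by adding blocks by both inputs and combs by at least four tips. We claim that every producible assembly is a fragment, a block, a comb or a state. Let two of these attach, other than along a path. Combs and states expose no inputs. No two blocks can each bind an input of the other. A block has at most one tip glue, and one input with one tip has strength only $3$. So either a whole block binds by both inputs, or at least four tips bind.

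In the first case, the two glues lie on different blocks, unless they are the path ends of a backbone or of the seed. Hence the partner is a state, or else it is a comb receiving its next socket. The two glues determine the block that $\omega$ has in that place.

In the second case, a state binds a comb or another state. Tips that bind one comb lie in one column and name one channel. They belong to one track, since tracks are more than $2W$ apart. By the choice of $G$, two matching tips already force the comb into its position in $\omega$. Two states cannot bind. Indeed, if a tip of one met a socket of the other, both would have a backbone tile $M+4$ steps behind that socket. This proves the claim.

Fragments, blocks and combs all grow into states, and every state grows into $\omega$ in the order described. So $\omega$ is the only terminal assembly.

\emph{Time.} There are $O(W\log n)$ types of socket and $O(\log n)$ other blocks. Give the sockets supply $(4\eta/W,\eta/W)$. Give every other block $Z$ supply $(\eta/|Z|,\eta/|Z|^2)$, except that the seed has root concentration $n^{-4}$. The total is at most $1$ for some $\eta=\Theta(1/\log n)$.

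States consume at most $n^{-2}$ of any block, and combs consume at most $\eta/(2W)$ of any socket. Apply Lemma~\ref{lem:block} to the blocks. Then apply Lemma~\ref{lem:job} to the combs, with $N=O(W)$ and $\gamma=\Omega(\eta/W^2)$. After time
\[
t_0=O\bigl((M^2+W^3)\log^2n\bigr)=O(r^6\log^2n),
\]
sockets and complete combs have concentration $\Omega(\eta/W)$, and every other block $Z$ with inputs has concentration $\Omega(\eta/|Z|)$.

The next comb of a channel needs only four of the $r$ marked rods. Treat the first four arrivals as tasks, each with $d_x=O(M/(r\eta))$. A comb has $d_x=O(W/\eta)$, and a counter tile has $d_x=O(1/\eta)$. So a stage contributes $O(r^2\log^2n)$ to a chain of prerequisites. A chain passes through $O(n/M)$ stages. Apart from these it contains $O(1)$ blocks of size $O(M)$, at most $W$ sockets, and $O(M)$ fillers. Hence $\Delta=O((n/r+r^4)\log^2n)$, and Lemma~\ref{lem:tasks} gives time $O(n^{6/7}\log^3n)$.
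\end{proof}

\section{A lower bound for all systems}

\begin{theorem}\label{thm:lower}
Let $n\ge4$. A hierarchical system that strictly self-assembles the $n\times n$ square has assembly time at least $\frac12\ln n$, for every temperature, choice of concentrations and timekeeper.
\end{theorem}

\begin{proof}
Every producible assembly fits in an $n\times n$ box. Put $u(\alpha)=n^2-|\alpha|$ and
\[
\varphi(\alpha)=\ln\min\{u(\alpha)+1,\sqrt n\}.
\]
Fix producible assemblies $\alpha$ and $\beta$ that can attach, and put $x=u(\alpha)-|\beta|+1$. Their union leaves $x-1$ positions of its box empty. We claim that the decrease in $\varphi$, summed over all ways of attaching $\beta$ to $\alpha$, is at most $|\beta|$. Order positions lexicographically.

If $u(\alpha)<n$, then $\alpha$ touches all four sides of the box and so determines the box. The first position of $\beta$ is one of the first $x$ positions that $\alpha$ leaves empty. So there are at most $x$ ways, and each decreases $\varphi$ by at most $\ln(1+|\beta|/x)\le|\beta|/x$.

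If $u(\alpha)\ge n$, there is no decrease unless $x<\sqrt n$, and then $|\beta|\ge n/2$. One of the two assemblies begins at one of the first $x$ positions of the box. The other begins at one of the first $x$ positions that remain. So there are at most $2x^2$ ways, and the total decrease is at most $2x^2\ln(\sqrt n/x)\le n/e\le|\beta|$.

By the claim, the expected value of $\varphi$ for the timekeeper decreases at rate at most $\sum_\beta|\beta|\,[\beta](t)\le1$. The value starts at $\frac12\ln n$ and is $0$ at a terminal assembly. Optional stopping gives the bound.
\end{proof}

\appendix
\section{Formal definition of assembly time}\label{app}

This is the model of~\cite{CD}. A system that strictly self-assembles a finite shape has finitely many producible assemblies, so all sums below are finite. Let $w(\alpha,\beta;\zeta)$ be the number of translations of $\beta$ that attach to a fixed copy of $\alpha$ and produce $\zeta$.

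Let $C$ give each tile type a nonnegative concentration, with sum at most $1$. At time $0$ the single tiles have these concentrations, and all larger assemblies have concentration $0$. Thereafter
\[
\frac{d[\zeta]}{dt}=\frac12\sum_{\alpha,\beta}w(\alpha,\beta;\zeta)\,[\alpha][\beta]-[\zeta]\sum_{\beta,\xi}w(\zeta,\beta;\xi)\,[\beta],
\]
where the first sum runs over ordered pairs. The total amount of each tile type is conserved. Hence the solution exists for all time and satisfies $\sum_\beta|\beta|\,[\beta](t)\le1$.

For a tile type $s$, the timekeeper process is the time-dependent Markov process that starts at the single tile $s$ and jumps from $\alpha$ to $\zeta$ at rate $\sum_\beta w(\alpha,\beta;\zeta)\,[\beta](t)$. The assembly time for $C$ and $s$ is the expected time at which this process reaches a terminal assembly.

\end{document}
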